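\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\def\str#1{\mathbf{#1}}
\def\F{\mathbb F}
\def\Z{\mathbb Z}
\def\id{\mathrm{id}}
\def\Fraisse{Fra\"{\i}ss\'e}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\dom}{Dom}
\DeclareMathOperator{\range}{Range}

\begin{document}

\title[EPPA for tensor spaces and reducts of random hypergraphs]{Extension property for partial automorphisms of tensor spaces and of reducts of random hypergraphs}
\author{Claude}
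\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that finite vector spaces with multilinear or polynomial forms of any degree, over any finite field, have the coherent extension property for partial automorphisms (EPPA), and that their \Fraisse{} limits have ample generics. We also determine, for every $k\geq2$, which reducts of the random $k$-uniform hypergraph have EPPA. There are exactly three.
\end{abstract}
\maketitle

\section{Introduction}
A \emph{partial automorphism} of a structure $\str A$ is an isomorphism between two of its substructures. An extension $\str B$ of $\str A$ is an \emph{EPPA-witness} for $\str A$ if each partial automorphism $\varphi$ of $\str A$ is the restriction of some $\Psi(\varphi)\in\Aut(\str B)$. The witness is \emph{coherent}~\cite{SS} if one can arrange that $\Psi(\varphi'\varphi)=\Psi(\varphi')\Psi(\varphi)$ whenever $\range(\varphi)=\dom(\varphi')$. A class of finite structures has \emph{(coherent) EPPA} if it contains a (coherent) EPPA-witness for each of its members.

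Fix a finite field $\F$. A \emph{space} is a finite vector space over $\F$, and \emph{maps} between spaces are linear. In Sections~\ref{sec:alt} and~\ref{sec:tensor} these words may also be read as ``non-empty finite affine space'' and ``affine map''. For this reason we write $\vec V$ for the vector space of differences of points of $V$, and $\vec f$ for the linear part of $f$. In the linear case the arrows can be ignored.

By a \emph{functor} $T$ we mean an assignment of a finite abelian group $T(V)$ to each space $V$, and of a homomorphism $f^*\colon T(V)\to T(U)$ to each map $f\colon U\to V$, such that $\id^*=\id$ and $(fg)^*=g^*f^*$. Following Eilenberg and Mac Lane~\cite{EM}, we say that $T$ has \emph{degree at most $d$ at $V$} if
\begin{equation}\label{eq:deg}
\sum_{R\subseteq\{0,\ldots,d\}}(-1)^{|R|}\Big(f+\sum_{i\in R}g_i\Big)^*=0
\end{equation}
for all spaces $U$ and all maps $f\colon U\to V$ and $g_0,\ldots,g_d\colon U\to\vec V$. The functor is \emph{locally polynomial} if such a $d$ exists for each $V$. It is \emph{polynomial} if one $d$ works for all $V$, and the least such $d$ is then its \emph{degree}. A \emph{$T$-space} is a pair $\str A=(A,t)$ with $t\in T(A)$, and an \emph{embedding} $(A,t)\to(A',t')$ is an injective map $f$ with $f^*t'=t$.

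The functor of $d$-linear forms is polynomial, and polynomiality passes to subfunctors, quotients and finite products. So $T$-spaces include spaces with any fixed finite list of symmetric forms, alternating forms, homogeneous polynomials, or forms of other symmetry types. We refer to them informally as \emph{tensor spaces}. The functor of all functions $V^k\to\F$ is locally polynomial, since every such function is given by a polynomial.

Hrushovski~\cite{Hru} proved EPPA for graphs, and a general theory has since been developed for relational structures and unary functions~\cite{Her,HL,HO,SS,HKN}. For tensor spaces the known results concern degree at most two. Witt's extension theorem gives EPPA for the classical forms, and Brenner, Hubi\v cka, Jahel and Ne\v set\v ril~\cite{BHJN} recently proved coherent EPPA and ample generics for bilinear pairings over $\F_2$. Homogeneous tensor spaces of higher degree were introduced by Harman and Snowden~\cite{HS}, and Neretin~\cite{Ner} studied the cubic one over a finite field. To our knowledge, EPPA was not known even for alternating trilinear forms. We prove it in all degrees and characteristics.

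\begin{theorem}\label{thm:tensor}
For every locally polynomial functor $T$, on vector spaces or on affine spaces, the class of all finite $T$-spaces has coherent EPPA.
\end{theorem}

Our second result concerns the reducts of the random $k$-uniform hypergraph $\str R_k$, which were classified by Thomas~\cite{Tho}. One of them is the \emph{kay-graph} of $\str R_k$, whose hyperedges are the $(k+1)$-sets containing an odd number of hyperedges of $\str R_k$. For $k=2$, Evans, Hubi\v cka, Kone\v cn\'y and Ne\v set\v ril~\cite{EHKN} proved EPPA for this reduct and conjectured that it fails for the two reducts involving complementation. Brenner, Hubi\v cka and Kone\v cn\'y~\cite{BHK} confirmed the conjecture and completed the classification of EPPA and coherent EPPA for $k=2$. Their closing section discusses higher arities, and their Proposition~5.2 covers hypergraphs modulo complementation. We know of no earlier classification for any $k\geq3$.

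\begin{theorem}\label{thm:reducts}
For every $k\geq2$, exactly three reducts of $\str R_k$ have EPPA: $\str R_k$ itself, its kay-graph, and the pure set. All three have coherent EPPA.
\end{theorem}

A countable structure $\str M$ has \emph{$n$-generic automorphisms} if some orbit of $\Aut(\str M)$ acting on $\Aut(\str M)^n$ by simultaneous conjugation is comeagre. It has \emph{ample generics} if this holds for all $n$~\cite{HHLS,KR}.

\begin{theorem}\label{thm:ample}
Let $T$ be a polynomial functor on vector spaces with $T(0)=0$. Then the \Fraisse{} limit $\str M_T$ of the class of all finite $T$-spaces has ample generics.
\end{theorem}

\begin{theorem}\label{thm:noample}
For $k\geq2$, no reduct of $\str R_k$ other than $\str R_k$ and the pure set has $2$-generic automorphisms.
\end{theorem}

The two exceptions do have ample generics, see~\cite{SS}. Combining Theorems~\ref{thm:tensor} and~\ref{thm:ample} with the results of~\cite[Section~6]{KR}, we obtain:

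\begin{corollary}
For $T$ as in Theorem~\ref{thm:ample} and $G=\Aut(\str M_T)$:
\begin{enumerate}
\item $G$ has a chain of compact subgroups with dense union, so it is amenable.
\item $G$ has the small index property.
\item Every homomorphism from $G$ to a separable topological group is continuous.
\end{enumerate}
\end{corollary}

Our witnesses use valuation functions, a method which goes back to Hodkinson and Otto~\cite{HO} and was developed in~\cite{HKN}. The main idea comes from the proof of EPPA for semigeneric tournaments by Hubi\v cka, Jahel, Kone\v cn\'y and Sabok~\cite{HJKS}. There, a part which misses the domain of a partial automorphism cannot always be kept in place. It is therefore replaced by many copies, and errors are repaired by moving it to a suitable copy. Here the role of that part is played by a linear complement of the domain. From~\cite{HJKS} we also take the idea of enlarging an amalgamation base until points of its extensions have canonical representatives in it. The negative half of Theorem~\ref{thm:reducts} combines a counting lemma of~\cite{BHK} with a new obstruction for each reduct.

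\subsection{Homogeneous structures}
To view a vector $T$-space $(A,t)$ as a first-order structure, take the language of vector spaces and add an $n$-ary relation for each $n$ and each $u\in T(\F^n)$. A tuple, regarded as a map $f\colon\F^n\to A$, lies in this relation when $f^*t=u$. This gives the embeddings defined above. Affine $T$-spaces are treated in the same way, and the empty partial automorphism is always extended by the identity. If $T(0)=0$, Lemma~\ref{lem:amalgam} shows that finite vector $T$-spaces form a \Fraisse{} class. Its limit is $\omega$-categorical because each $T(\F^n)$ is finite.

Reducts of $\str R_k$ are taken up to interdefinability, so they correspond to closed groups $G$ with $\Aut(\str R_k)\leq G\leq\Sym(R_k)$. We give a reduct one relation for each $G$-orbit of tuples, which makes it homogeneous. We say that it has EPPA if its age, the class of finite structures embedding into it, does.

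\section{Warm-up: EPPA for alternating forms}\label{sec:alt}
Both of our constructions follow the same plan. Let $\str A=(A,t)$ be a $T$-space, and write $\GL(A)$ for the group of bijective maps $A\to A$. A \emph{correction} is a pair $(r,s)$, where $r\colon A\to A$ is a map with $r^2=r$, and $s\in T(A)$ satisfies $r^*s=0$. We will build a space $B$, maps $\pi\colon B\to A$ and $\psi\colon A\to B$, and an element $\Omega\in T(B)$ such that:
\begin{enumerate}
\item[(W1)] $\pi\psi=\id$ and $\psi^*\Omega=0$.
\item[(W2)] There is a homomorphism $g\mapsto\theta_g$ from $\GL(A)$ to $\GL(B)$ with
$$\pi\theta_g=g\pi,\qquad\theta_g\psi=\psi g,\qquad\theta_g^*\Omega=\Omega.$$
\item[(W3)] For each correction $(r,s)$ there is $\tau_{r,s}\in\GL(B)$ with
$$\pi\tau_{r,s}=\pi,\qquad\tau_{r,s}\psi r=\psi r,\qquad\tau_{r,s}^*\Omega=\Omega+\pi^*s.$$
\end{enumerate}
The witness will be $\str B=(B,\Omega+\pi^*t)$. By (W1), $\psi$ embeds $\str A$ into $\str B$.

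In this section we do this for $T(V)=\Alt^d(\vec V)$, the alternating $d$-linear forms on $\vec V$, where $d\geq2$.

\subsection{Witness construction}
Let $B=A\times\Alt^{d-1}(\vec A)$. Put $\pi(x,\chi)=x$ and $\psi(x)=(x,0)$, and define a form on $\vec B$ by
$$\Omega\big((v_1,\chi_1),\ldots,(v_d,\chi_d)\big)=\sum_{i=1}^d(-1)^{i-1}\chi_i(v_1,\ldots,\widehat{v_i},\ldots,v_d),$$
where the hat marks an omitted argument. If two consecutive arguments coincide, their two terms cancel and the others vanish. So $\Omega$ is alternating, and (W1) is clear. This form is the standard model of multisymplectic geometry~\cite{CIL}. We think of $\chi$ as a valuation function attached to $x$.

\subsection{Symmetries of $B$}
For $g\in\GL(A)$ put $\theta_g(x,\chi)=(gx,(g^{-1})^*\chi)$. Substitution gives (W2).

Let $(r,s)$ be a correction. Extend a basis of $\range(\vec r)$ to a basis of $\vec A$ and expand $s$ in the dual basis. As $s$ vanishes on $\range(\vec r)$, we get $s=\sum_l\lambda_l\wedge\eta_l$, where each $\lambda_l$ is a linear functional vanishing on $\range(\vec r)$ and $\eta_l\in\Alt^{d-1}(\vec A)$. Put
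$$\tau_{r,s}(x,\chi)=\Big(x,\ \chi+\sum_l\lambda_l(x-rx)\,\eta_l\Big).$$
This bijection preserves $\pi$ and fixes $\psi(x)$ for $x\in\range(r)$. Its linear part sends $(v,\chi)$ to $(v,\chi+\sum_l\lambda_l(v)\eta_l)$. Hence $\tau_{r,s}^*\Omega-\Omega=\pi^*\sum_l\lambda_l\wedge\eta_l$, which proves (W3).

\subsection{Extending partial automorphisms}
The last step works for every functor.

\begin{prop}\label{prop:extend}
If {\rm(W1)--(W3)} hold, then $\str B$ is a coherent EPPA-witness for $\psi(\str A)$.
\end{prop}
\begin{proof}
For each subspace $D\subseteq A$ fix an ordered basis $(b_i^D)$ of a complement of $\vec D$ in $\vec A$. Each point of $A$ is uniquely of the form $y+\sum c_ib_i^D$ with $y\in D$. Let $r_D\colon A\to A$ send this point to $y$, and put $t_D=r_D^*t$. Then $(r_D,t-t_D)$ is a correction. The corresponding bijection $\tau_D$ from (W3) fixes $\psi(D)$ pointwise and is an isomorphism
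$$\tau_D\colon\str B\to(B,\Omega+\pi^*t_D).$$

Given a partial automorphism $\varphi\colon D\to D'$ of $\str A$, define $\hat\varphi\in\GL(A)$ by
$$\hat\varphi\Big(y+\sum c_ib_i^D\Big)=\varphi(y)+\sum c_ib_i^{D'}.$$
We have $r_{D'}\hat\varphi=\varphi r_D$, and $\varphi$ is an isomorphism of substructures, so $\hat\varphi^*t_{D'}=t_D$. By (W2), $\theta_{\hat\varphi}$ is an isomorphism $(B,\Omega+\pi^*t_D)\to(B,\Omega+\pi^*t_{D'})$. Therefore
$$\Psi(\varphi)=\tau_{D'}^{-1}\theta_{\hat\varphi}\tau_D$$
is an automorphism of $\str B$, and it sends $\psi(y)$ to $\psi(\varphi(y))$ for $y\in D$. If $\varphi'$ has domain $D'$, then $\widehat{\varphi'\varphi}=\hat\varphi'\hat\varphi$. The two occurrences of $\tau_{D'}$ in $\Psi(\varphi')\Psi(\varphi)$ cancel, and we get $\Psi(\varphi'\varphi)$.
\end{proof}

A similar conjugation is used to obtain coherence in~\cite[Section~3]{BHK}. For an alternating $d$-linear form in dimension $n$, our witness has dimension $n+\binom n{d-1}$. For fixed $d$ this is asymptotically optimal, by the following linear version of~\cite[Example~5.2]{HJKS}.

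\begin{example}\label{ex:lower}
Let $n\geq d$, let $A=\F^n$ have coordinates $\lambda_1,\ldots,\lambda_n$, and put $t=\lambda_n\wedge\lambda_1\wedge\dots\wedge\lambda_{d-1}$. This form vanishes on $D=\ker\lambda_n$, so every element of $\GL(D)$ is a partial automorphism. For any EPPA-witness $(B',t')$, consider the linear map $B'\to\Alt^{d-1}(D)$ given by $v\mapsto t'(v,\cdot,\ldots,\cdot)$. Its kernel contains $D$. Its image is $\GL(D)$-invariant and contains $\lambda_1\wedge\dots\wedge\lambda_{d-1}$, so the map is onto. Thus $\dim B'\geq n-1+\binom{n-1}{d-1}$.
\end{example}

\section{EPPA for tensor spaces}\label{sec:tensor}
We now prove Theorem~\ref{thm:tensor}. A general functor offers no formula like the one for $\Omega$ above. Instead, for each correction $(r,s)$ we let the vector $x-rx$ be distributed among several slots arranged in a cycle. We then choose $\Omega$ so that turning this cycle by one step adds $\pi^*s$.

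Fix a locally polynomial functor $T$ and a $T$-space $\str A=(A,t)$. Choose $d\geq1$ such that $T$ has degree at most $d$ at $A$. Let $e$ be the exponent of the group $T(A)$, put $m=e\cdot d!$, and let $J$ be the finite set of all corrections.

\subsection{Witness construction}
A \emph{valuation function for $x\in A$} is a function $\chi\colon J\times\Z_m\to\vec A$ such that
$$\sum_{i\in\Z_m}\chi(j,i)=x-rx\qquad\text{for every }j=(r,s)\in J.$$
Let $B$ consist of all pairs $(x,\chi)$ where $\chi$ is a valuation function for $x$. It is a subspace of $A\times\vec A^{J\times\Z_m}$. Put $\pi(x,\chi)=x$ and $\psi(x)=(x,\chi_x)$, where for $j=(r,s)$ we let $\chi_x(j,0)=x-rx$, and $\chi_x(j,i)=0$ for $i\neq0$.

For $j=(r,s)\in J$ and $R,S\subseteq\Z_m$, define a map $\rho_{j,R}\colon B\to A$ and an element $c_{j,S}\in T(B)$ by
$$\rho_{j,R}(x,\chi)=rx+\sum_{i\in R}\chi(j,i),\qquad c_{j,S}=\sum_{R\subseteq S}(-1)^{|S\setminus R|}\rho_{j,R}^*s.$$
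Let $\mathcal S$ be the family of all $S\subseteq\Z_m$ with $1\leq|S|\leq d$.

\begin{lemma}\label{lem:sum}
For every $j=(r,s)\in J$ we have $\sum_{S\in\mathcal S}c_{j,S}=\pi^*s$.
\end{lemma}
\begin{proof}
By M\"obius inversion, the sum of $c_{j,S}$ over all $S\subseteq\Z_m$ is $\rho_{j,\Z_m}^*s$, and $\rho_{j,\Z_m}=\pi$. It remains to see that the terms outside $\mathcal S$ vanish. First, $c_{j,\emptyset}=\pi^*r^*s=0$. If $|S|>d$, pick $S_0\subseteq S$ of size $d+1$ and group the terms of $c_{j,S}$ by the set $R'=R\setminus S_0$. Each group sums to zero by~\eqref{eq:deg}, applied to $f=\rho_{j,R'}$ and the maps $(x,\chi)\mapsto\chi(j,i)$ for $i\in S_0$.
\end{proof}

\begin{lemma}\label{lem:label}
There is $\ell\colon\mathcal S\to\Z_e$ with $\ell(\{0\})=0$ and $\ell(S+1)=\ell(S)+1$ for all $S\in\mathcal S$.
\end{lemma}
\begin{proof}
Let $\Z_m$ act on $\mathcal S$ by translation. A set $S$ is a union of cosets of its stabiliser, so the order of the stabiliser divides $|S|$, and hence $d!$. The length of every orbit is therefore a multiple of $e$. We may thus prescribe $\ell$ on one member of each orbit and extend it by the required rule.
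\end{proof}

Since $e\cdot c_{j,S}=0$, we can define
$$\Omega=\sum_{j\in J}\sum_{S\in\mathcal S}\ell(S)\,c_{j,S}.$$

\begin{lemma}\label{lem:W1}
Condition {\rm(W1)} holds.
\end{lemma}
\begin{proof}
Clearly $\pi\psi=\id$. For $j=(r,s)$, the map $\rho_{j,R}\psi$ equals $\id$ if $0\in R$, and $r$ otherwise. If $S$ contains some $i\neq0$, the terms of $\psi^*c_{j,S}$ indexed by $R\not\ni i$ and by $R\cup\{i\}$ cancel. The only other member of $\mathcal S$ is $\{0\}$, whose coefficient is zero.
\end{proof}

\subsection{Symmetries of $B$}
The group $\GL(A)$ acts on $J$ by $g\cdot(r,s)=(grg^{-1},(g^{-1})^*s)$. Put
$$\theta_g(x,\chi)=(gx,\chi^g),\qquad\text{where }\chi^g(g\cdot j,i)=\vec g\,\chi(j,i).$$

\begin{lemma}\label{lem:W2}
Condition {\rm(W2)} holds.
\end{lemma}
\begin{proof}
The function $\chi^g$ is a valuation function for $gx$, because $\vec g(x-rx)=gx-(grg^{-1})(gx)$. It follows from the definitions that $g\mapsto\theta_g$ is a homomorphism, $\pi\theta_g=g\pi$ and $\theta_g\psi=\psi g$. For $j=(r,s)$ we have $\rho_{g\cdot j,R}\theta_g=g\rho_{j,R}$, and so
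$$\theta_g^*\rho_{g\cdot j,R}^*(g^{-1})^*s=\rho_{j,R}^*s.$$
Hence $\theta_g^*c_{g\cdot j,S}=c_{j,S}$, and $\theta_g^*$ permutes the summands of $\Omega$.
\end{proof}

For $j\in J$ put $\tau_j(x,\chi)=(x,\chi')$, where $\chi'(j,i)=\chi(j,i-1)$, and $\chi'(j',i)=\chi(j',i)$ for $j'\neq j$.

\begin{lemma}\label{lem:W3}
Condition {\rm(W3)} holds.
\end{lemma}
\begin{proof}
Let $j=(r,s)$. Clearly $\tau_j\in\GL(B)$ and $\pi\tau_j=\pi$. If $x\in\range(r)$, then $\chi_x(j,i)=0$ for all $i$, so $\tau_j$ fixes $\psi(x)$. For $j'\neq j$ we have $\tau_j^*c_{j',S}=c_{j',S}$. Moreover $\rho_{j,R}\tau_j=\rho_{j,R-1}$, which gives $\tau_j^*c_{j,S}=c_{j,S-1}$. By Lemmas~\ref{lem:label} and~\ref{lem:sum},
\[\tau_j^*\Omega-\Omega=\sum_{S\in\mathcal S}\big(\ell(S+1)-\ell(S)\big)c_{j,S}=\pi^*s.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tensor}]
By Lemmas~\ref{lem:W1}--\ref{lem:W3} and Proposition~\ref{prop:extend}, the finite $T$-space $(B,\Omega+\pi^*t)$ is a coherent EPPA-witness for a copy of $\str A$.
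\end{proof}

\section{Ample generics for tensor spaces}\label{sec:ample}
In this section $T$ is a polynomial functor on vector spaces with $T(0)=0$. We write $t_P$ for the distinguished element of a $T$-space $\str P$.

\subsection{Background}
An \emph{$n$-system} over a class $\mathcal C$ is a member of $\mathcal C$ together with $n$ of its partial automorphisms. An \emph{embedding} $(\str P,p_1,\ldots,p_n)\to(\str Q,q_1,\ldots,q_n)$ is an embedding $f\colon\str P\to\str Q$ such that $q_if$ extends $fp_i$ for each $i$. The $n$-systems have the \emph{joint embedding property} if any two embed into a third. They have the \emph{weak amalgamation property} if each $n$-system $\mathcal A$ has an extension $\mathcal A'$ such that any two extensions of $\mathcal A'$ embed into a common $n$-system by embeddings which agree on $\mathcal A$.

\begin{theorem}[Kechris--Rosendal~\cite{KR}]\label{thm:KR}
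A countable locally finite homogeneous structure has $n$-generic automorphisms if and only if the $n$-systems over its age have both of these properties.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:ample}}
A \emph{retraction} of $P$ onto a subspace $W$ is a linear map $P\to W$ which is the identity on $W$.

\begin{lemma}\label{lem:amalgam}
Let $\str P$ and $\str Q$ be extensions of $\str W$, with retractions $r_P$ and $r_Q$ onto $W$. They have an amalgam $\str S$ over $\str W$ with the following property. Suppose that $f\in\Aut(\str P)$ and $f'\in\Aut(\str Q)$ extend the same $g\in\Aut(\str W)$, and that
\begin{enumerate}
\item $r_Pf=gr_P$ and $r_Qf'=gr_Q$, or
\item $T$ has degree at most $1$.
\end{enumerate}
Then $f$ and $f'$ have a common extension in $\Aut(\str S)$.
\end{lemma}
\begin{proof}
Let $S=\{(x,y)\in P\times Q:r_Px=r_Qy\}$, with its natural maps $\pi_P,\pi_Q,\pi_W$ to $P,Q,W$. Put
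$$t_S=\pi_P^*t_P+\pi_Q^*t_Q-\pi_W^*t_W.$$
Define $\beta_P(x)=(x,r_Px)$ and $\beta_Q(y)=(r_Qy,y)$. Then $\beta_P^*t_S=t_P+r_P^*t_W-r_P^*t_W=t_P$, and likewise for $Q$. So these maps are embeddings, and they agree on $W$.

In the first case, $(x,y)\mapsto(fx,f'y)$ preserves $S$ and each summand of $t_S$, and it is the desired extension.

For the second case, note that $\beta_P(P)$ and $\beta_Q(Q)$ span $S$ and meet in the copy of $W$. Hence $f$ and $f'$ have a common extension $h\in\GL(S)$, and $\id_S=\beta_Pa+\beta_Qb$ for some linear maps $a$ and $b$. By~\eqref{eq:deg} and $T(0)=0$, pulling back is additive in the map. So every $u\in T(S)$ equals $a^*\beta_P^*u+b^*\beta_Q^*u$. For $u=h^*t_S-t_S$ both terms vanish, and thus $h\in\Aut(\str S)$.
\end{proof}

In higher degree we force suitable retractions to exist by encoding a perfect pairing into the structure.

\begin{prop}\label{prop:retract}
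Suppose that $T$ has degree $d\geq2$. Every finite $T$-space $\str W$ has a finite extension $\str W^+$, with an extension $g^+\in\Aut(\str W^+)$ of each $g\in\Aut(\str W)$, such that the following holds. Every finite $\str P\supseteq\str W^+$ has a retraction $r_P$ onto $W$ with $r_Pf=gr_P$ whenever $f\in\Aut(\str P)$ extends $g^+$.
\end{prop}
\begin{proof}
We begin with the top cross effect of $T$~\cite{EM}. For linear maps $g_1,\ldots,g_d\colon U\to V$ put
$$\Delta(g_1,\ldots,g_d)=\sum_{R\subseteq\{1,\ldots,d\}}(-1)^{d-|R|}\Big(\sum_{i\in R}g_i\Big)^*.$$
This is a $d$-fold difference of the function $f\mapsto f^*$, taken at $f=0$. By~\eqref{eq:deg}, it is additive in each $g_i$ and equals the same difference taken at any other $f$. As $d$ is minimal, $\Delta$ is not identically zero.

Let $p_i$ be the projection of $\F^d$ onto its $i$th axis, and put $\varepsilon=\Delta(p_1,\ldots,p_d)$. Regard a tuple $v\in V^d$ as a map $\F^d\to V$, and a tuple $\lambda$ of $d$ functionals on $U$ as a map $U\to\F^d$. Writing $v_i\lambda_i$ for the map $x\mapsto\lambda_i(x)v_i$, we have
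$$\lambda^*\varepsilon v^*=\Delta(v_1\lambda_1,\ldots,v_d\lambda_d).$$
Every linear map is a sum of maps of rank one, so $\varepsilon\neq0$. Taking $\lambda=\id$ or $v=\id$ shows that $\varepsilon v^*$ is additive in each $v_i$, and that $\lambda^*\varepsilon$ is additive in each $\lambda_i$. In particular they vanish if some entry is zero. Expanding the left factor of $\varepsilon\varepsilon$ now gives $\varepsilon^2=\varepsilon$.

Let $L$ be the image of $\varepsilon$, and let $\mu_{a,b}=\operatorname{diag}(a,b,1,\ldots,1)$ for $a,b\in\F$. The operator $\mu_{a,b}^*$ commutes with $\varepsilon$, and its restriction to $L$ is biadditive and multiplicative in $(a,b)$. So $L$ is a module over $\F\otimes_\Z\F\cong\prod_{\sigma\in\Aut(\F)}\F$. In other words, $L$ is an $\F$-vector space under $a\cdot l=\mu_{a,1}^*l$, and $L=\bigoplus_\sigma L_\sigma$, where $\mu_{a,b}^*$ acts on $L_\sigma$ as the scalar $a\sigma(b)$. Fix $\sigma$, a non-zero $u\in L_\sigma$, and a linear functional $\phi$ on $L$ which vanishes on the other summands and has $\phi(u)=1$.

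\medskip

Now we construct $\str W^+$. Identify $W$ with $\F^N$, let $Y=\F^N$, and put $x\cdot y=\sum_ix_i\sigma(y_i)$ for $x\in W$ and $y\in Y$. Let $W^+=W\oplus Y\oplus\F^{d-2}$. Denote the coordinate functionals of the three summands by $\xi_i$, $\eta_i$ and $\zeta_3,\ldots,\zeta_d$, and the standard basis of the last summand by $z_3,\ldots,z_d$. For functionals $\alpha,\beta$ on $W^+$ put
$$[\alpha,\beta]=(\alpha,\beta,\zeta_3,\ldots,\zeta_d)^*u\in T(W^+).$$
This is biadditive because $u=\varepsilon u$, and $[\alpha,b\beta]=[\sigma(b)\alpha,\beta]$ because $u\in L_\sigma$. With $\pi_W\colon W^+\to W$ the projection, let
$$t_{W^+}=\pi_W^*t_W+\sum_{i=1}^N[\xi_i,\eta_i].$$
Each $\eta_i$ vanishes on $W$, so $t_{W^+}$ restricts to $t_W$.

For $g\in\Aut(\str W)$ let $g'\in\GL(Y)$ be determined by $gx\cdot g'y=x\cdot y$. Thus $\sum_ig_{ij}\sigma(g'_{il})$ is $1$ for $j=l$ and $0$ otherwise. Put $g^+=g\oplus g'\oplus\id$. Then
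$$(g^+)^*\sum_i[\xi_i,\eta_i]=\sum_{j,l}\Big[\sum_ig_{ij}\sigma(g'_{il})\,\xi_j,\ \eta_l\Big]=\sum_j[\xi_j,\eta_j],$$
and so $g^+\in\Aut(\str W^+)$.

\medskip

Finally, let $\str P\supseteq\str W^+$. For $x\in P$ and $y\in Y$ put $v=(x,y,z_3,\ldots,z_d)$ and
$$\langle x,y\rangle=\phi(\varepsilon v^*t_P).$$
This is biadditive, and $\langle ax,by\rangle=a\sigma(b)\langle x,y\rangle$. Suppose that $x\in W$. The second entry of $\pi_Wv$ is zero, so $\varepsilon v^*\pi_W^*t_W=0$. Also $v^*[\xi_i,\eta_i]=\mu_{x_i,y_i}^*u$. Hence $\langle x,y\rangle=x\cdot y$ for $x\in W$.

For $x\in P$ let $r_Px$ be the unique vector of $W$ with $r_Px\cdot y=\langle x,y\rangle$ for all $y\in Y$. By the above, $r_P$ is a retraction. If $f\in\Aut(\str P)$ extends $g^+$, then $\langle fx,g'y\rangle=\langle x,y\rangle$. Therefore
$$r_Pfx\cdot g'y=r_Px\cdot y=gr_Px\cdot g'y$$
for all $y\in Y$, which means that $r_Pf=gr_P$.
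\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ample}]
By Theorem~\ref{thm:tensor}, every $n$-system extends to a \emph{total} one, that is, one whose maps are automorphisms. Lemma~\ref{lem:amalgam} with $W=0$ then gives the joint embedding property.

For weak amalgamation, extend a given system $\mathcal A$ to a total system $(\str W,g_1,\ldots,g_n)$. If $T$ has degree at most $1$, let this be $\mathcal A'$. Otherwise let $\mathcal A'=(\str W^+,g_1^+,\ldots,g_n^+)$. Consider two extensions of $\mathcal A'$, which we may assume to be total. Lemma~\ref{lem:amalgam} amalgamates them over $(\str W,g_1,\ldots,g_n)$, using arbitrary retractions in the first case and those of Proposition~\ref{prop:retract} in the second. Theorem~\ref{thm:KR} finishes the proof.
\end{proof}

\section{EPPA for reducts of random hypergraphs}\label{sec:reducts}
\subsection{Background}
Fix $k\geq2$. A hypergraph on a set $A$ is a function $E\colon\binom Ak\to\F_2$, and for an injection $p$ we put $(p^*E)(S)=E(p(S))$. For a set $H$ of size less than $k$, let $u_H$ be the hypergraph formed by all $k$-sets containing $H$. For finite $A$ and $X\subseteq\{0,\ldots,k-1\}$, put
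$$N_X(A)=\operatorname{span}\{u_H:H\subseteq A,\ |H|\in X\}.$$
Restriction to a subset $A'$ maps $N_X(A)$ onto $N_X(A')$.

Write $\str R_k=(R_k,E_R)$. A \emph{switching at $H$} is a permutation $g$ of $R_k$ with $g^*E_R=E_R+u_H$. One exists for every $H$, since $E_R+u_H$ also satisfies the extension axioms of $\str R_k$. Let $G_X$ be the closed group generated by $\Aut(\str R_k)$ and the switchings at sets whose size lies in $X$.

\begin{theorem}[Thomas~\cite{Tho}]\label{thm:Thomas}
Every closed group $G$ with $\Aut(\str R_k)\leq G<\Sym(R_k)$ equals $G_X$ for some $X\subseteq\{0,\ldots,k-1\}$.
\end{theorem}

Composing switchings and using homogeneity, we see that a finite partial injection $p$ extends to an element of $G_X$ exactly when $p^*E_R+E_R\in N_X(\dom(p))$. So the age $\mathcal C_X$ of the corresponding reduct has the following description. Its members are finite hypergraphs $(A,E)$ with $E$ taken modulo $N_X(A)$. An injection $p$ embeds $(A,E)$ into $(B,E')$ if $p^*E'+E\in N_X(A)$. In that case the representative $E'$ can be chosen so that $p^*E'=E$.

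Call a non-empty $X$ \emph{good} if $k-1\in X$ and $k-i$ is odd for every $i\in X$, and \emph{bad} otherwise. Summing $u_{H'}$ over all $(k-1)$-sets $H'\supseteq H$ gives $(k-|H|)u_H$. Hence $N_X=N_{\{k-1\}}$ for every good $X$.

The kay-graph of $E$ is the function $\delta E(K)=\sum_{S\in\binom Kk}E(S)$ on $(k+1)$-sets. We have $\delta u_H=0$ for $|H|=k-1$. Conversely, if $\delta E=0$ and $v\in A$, then $E$ is the sum of the $u_H$ over all $(k-1)$-sets $H\not\ni v$ with $E(H\cup\{v\})=1$. So for good $X$, the class $\mathcal C_X$ is the class of kay-graphs of finite hypergraphs.

\subsection{Kay-graphs}
\begin{prop}\label{prop:good}
If $X$ is good, then $\mathcal C_X$ has coherent EPPA.
\end{prop}
\begin{proof}
We use affine spaces over $\F_2$ and $T(V)=\Alt^k(\vec V)$. Every alternating form $\omega$ over $\F_2$ is symmetric and satisfies
\begin{equation}\label{eq:cob}
\omega(v_1-v_0,\ldots,v_k-v_0)=\sum_{i=0}^k\omega(v_0,\ldots,\widehat{v_i},\ldots,v_k).
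\end{equation}
Thus each $T$-space $(V,\omega)$ carries the kay-graph
$$\{x_0,\ldots,x_k\}\mapsto\omega(x_1-x_0,\ldots,x_k-x_0).$$
Indeed, by~\eqref{eq:cob} this is the kay-graph of $\{x_1,\ldots,x_k\}\mapsto\omega(x_1-o,\ldots,x_k-o)$ for any $o\in V$. Embeddings of $T$-spaces are embeddings of these kay-graphs.

Let $(A,E)$ be a finite hypergraph with $A\neq\emptyset$. Identify $A$ with the standard basis of $\F_2^A$, and let $V$ be its affine hull. Take the alternating form on $\F_2^A$ which agrees with $E$ on $k$-subsets of the basis, and let $\omega$ be its restriction to $\vec V$. By~\eqref{eq:cob}, the kay-graph of $(V,\omega)$ restricts to $\delta E$ on $A$.

A non-empty partial automorphism $\varphi\colon D\to D'$ of $(A,\delta E)$ extends uniquely to an affine bijection $\bar\varphi$ between the affine hulls. For $a_0\in D$, the vectors $a-a_0$ with $a\in D\setminus\{a_0\}$ form a basis of the space of differences of the hull of $D$. The values of $\omega$ on this basis are values of $\delta E$, so $\bar\varphi$ preserves $\omega$. The assignment $\varphi\mapsto\bar\varphi$ respects composition. Hence the kay-graph of a coherent EPPA-witness for $(V,\omega)$ is a coherent EPPA-witness for $(A,\delta E)$.
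\end{proof}

\subsection{An automorphism with few fixed points}\label{sec:few}
Fix a bad set $X$, and define $j\in X$ and $w$ as follows.
\begin{enumerate}
\item If $k-1\notin X$, let $j=\max X$ and $w=k-j$.
\item If $k-1\in X$, let $j$ be the largest member of $X$ with $k-j$ even, and let $w=k-j+1$.
\end{enumerate}
In both cases $j\leq k-2$.

Take distinct vertices $a_1,b_1,\ldots,a_j,b_j,a_{j+1}$. Put $P=\{a_1,b_1,\ldots,a_j,b_j\}$ and $x=a_{j+1}$. A \emph{transversal} of a family of disjoint pairs is a set formed by choosing one vertex from each pair. Let $\mathcal I$ be the set of transversals of the pairs $\{a_i,b_i\}$, and $\mathcal I'$ the set of transversals of the pairs $\{b_i,a_{i+1}\}$, where $1\leq i\leq j$. For $j=0$ both equal $\{\emptyset\}$. A common member omits $a_1$, so it contains $b_1$, so it omits $a_2$, and so on. Therefore
\begin{equation}\label{eq:one}
\mathcal I\cap\mathcal I'=\big\{\{b_1,\ldots,b_j\}\big\}.
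\end{equation}

For a hypergraph $F$ on a finite set $D\supseteq P$ and a set $Z\subseteq D\setminus P$ of size $w$, put
$$\Sigma_Z(F)=\sum_{I\in\mathcal I}\ \sum_{Y\in\binom Z{k-j}}F(I\cup Y).$$

\begin{lemma}\label{lem:sign}
If $H\subseteq D$ and $|H|\in X$, then $\Sigma_Z(u_H)=1$ exactly when $H\in\mathcal I$. Consequently, for $F\in N_X(D)$ the value $\Sigma_Z(F)$ does not depend on $Z$.
\end{lemma}
\begin{proof}
We count the pairs $(I,Y)$ with $H\subseteq I\cup Y$, and we may assume that $H\subseteq P\cup Z$. The number of $I\supseteq H\cap P$ is zero or a power of two, and it equals one only if $H\cap P\in\mathcal I$. Assume this, so that $|H\cap Z|=|H|-j\geq0$.

In case (1), the choice of $j$ forces $|H|=j$, and there is one $Y$. In case (2), the number of $Y\supseteq H\cap Z$ is $w-(|H|-j)=k-|H|+1$. By the choice of $j$, this is odd exactly when $|H|=j$. So in both cases the count is odd exactly when $H\in\mathcal I$.
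\end{proof}

Let $O_0,\ldots,O_w$ be disjoint new sets, each of size $2\cdot k!$, and put $C=P\cup O_0\cup\dots\cup O_w$. Let $h$ be a permutation of $C\cup\{x\}$ which fixes $P\cup\{x\}$ pointwise and has each $O_l$ as a cycle. Put $F_0=\sum_{H\in\mathcal I'}u_H\in N_X(C\cup\{x\})$.

\begin{lemma}\label{lem:E}
There is a hypergraph $E$ on $C\cup\{x\}$ with $h^*E=E+F_0$.
\end{lemma}
\begin{proof}
We have $F_0(S)=\prod_{i=1}^j|S\cap\{b_i,a_{i+1}\}|$ modulo $2$, so $F_0$ is constant on each $h$-orbit of $k$-sets. On orbits where $F_0=0$, put $E=0$.

Suppose that $F_0(S)=1$. Then $S$ contains exactly one vertex of each pair $\{b_i,a_{i+1}\}$, and hence at most $j+1<k$ vertices of $P\cup\{x\}$. So $S$ meets some $O_l$. The group $\langle h\rangle$ has order $2\cdot k!$ and acts freely on $O_l$. The order of the stabiliser of $S$ therefore divides $|S\cap O_l|$, and hence $k!$. Thus the orbit of $S$ has even length, and we let $E$ alternate along it.
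\end{proof}

Let $\str C\in\mathcal C_X$ be given by the restriction of $E$ to $C$. The restriction $h_C$ of $h$ is an automorphism of $\str C$.

\begin{lemma}\label{lem:few}
Let $\str B\in\mathcal C_X$ extend $\str C$. A partial automorphism $p$ of $\str B$ which extends $h_C$ fixes fewer than $w$ vertices outside $P$.
\end{lemma}
\begin{proof}
Choose a representative $E_B$ which agrees with $E$ on $C$, and put $F=p^*E_B+E_B\in N_X(\dom(p))$. Then $F$ agrees with $F_0$ on $C$. For a $w$-set $Z\subseteq O_0$, Lemma~\ref{lem:sign} and~\eqref{eq:one} give $\Sigma_Z(F)=\Sigma_Z(F_0)=1$. If $Z'$ were a set of $w$ fixed vertices outside $P$, then $F$ would vanish on all $k$-subsets of $P\cup Z'$. This would give $\Sigma_{Z'}(F)=0$, contrary to Lemma~\ref{lem:sign}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:reducts}}
The double counting which ends the next proof is~\cite[Lemma~2.3]{BHK}.

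\begin{prop}\label{prop:bad}
If $X$ is bad, then $\mathcal C_X$ does not have EPPA.
\end{prop}
\begin{proof}
For $1\leq l\leq w$, pick a $k$-set $S_l$ with $x\in S_l\subseteq O_l\cup\{x\}$. Let $F_l$ be the hypergraph on $C\cup\{x\}$ formed by the $h$-orbit of $S_l$. We claim that
\begin{equation}\label{eq:distinct}
F_l+F_{l'}\notin N_X(C\cup\{x\})\qquad\text{for }1\leq l<l'\leq w.
\end{equation}
Match the vertices of $S_l$ with $k$ vertices of $O_0$, and sum over the $2^k$ transversals of these pairs. A set $H$ with $|H|<k$ misses some pair, so $u_H$ sums to $0$. The only transversal avoiding $O_0$ is $S_l$. As $k\geq2$, it meets $O_l$, so it is a hyperedge of $F_l$ and not of $F_{l'}$. Hence $F_l+F_{l'}$ sums to $1$, which proves~\eqref{eq:distinct}.

Define $\str A\supseteq\str C$ on $C\cup\{x_1,\ldots,x_w\}$ by placing a copy of $E+F_l$ on $C\cup\{x_l\}$, with $x_l$ in the role of $x$, and no other hyperedges. Since $h^*(E+F_l)=E+F_l+F_0$, the map $\varphi_l$ which extends $h_C$ by fixing $x_l$ is a partial automorphism of $\str A$.

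Suppose that $\str B\in\mathcal C_X$ is an EPPA-witness for $\str A$, and let $g_l\in\Aut(\str B)$ extend $\varphi_l$. Let $K$ be the pointwise stabiliser of $C$ in $\Aut(\str B)$. The set $\Gamma$ of automorphisms extending $h_C$ is a coset of $K$. The orbits $Kx_1,\ldots,Kx_w$ avoid $C$, and by~\eqref{eq:distinct} they are pairwise disjoint.

A vertex $y=fx_l$ with $f\in K$ is fixed by $fg_lf^{-1}\in\Gamma$. So the members of $\Gamma$ which fix $y$ form a coset of the stabiliser of $y$ in $K$, and there are $|K|/|Kx_l|$ of them. Summing over all $y$ in the $w$ orbits, we find $w|K|=w|\Gamma|$ pairs $(g,y)$ with $g\in\Gamma$ and $gy=y$. Hence some $g\in\Gamma$ fixes at least $w$ vertices outside $C$, contradicting Lemma~\ref{lem:few}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reducts}]
Finite sets and finite hypergraphs form free amalgamation classes, so they have coherent EPPA~\cite{SS}. By Theorem~\ref{thm:Thomas}, every other reduct has age $\mathcal C_X$ for a non-empty $X$. All good sets give the kay-graph, which has coherent EPPA by Proposition~\ref{prop:good}. Bad sets are covered by Proposition~\ref{prop:bad}.
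\end{proof}

\section{Ample generics for reducts of random hypergraphs}
\begin{proof}[Proof of Theorem~\ref{thm:noample}]
Let $X\neq\emptyset$. By Theorem~\ref{thm:KR}, it suffices to refute the joint embedding property for $2$-systems over $\mathcal C_X$. A counterexample for $1$-systems is also enough, as we can repeat the map.

If $X$ is bad, Lemma~\ref{lem:few} shows that $(\str C,h_C)$ has no joint embedding with $(\str D,\id)$ when $|D|\geq2j+w$.

Let $X$ be good, and take a system on a kay-graph $(A,\eta)$ whose first map is a permutation without fixed points. Suppose that it has a joint embedding with the system in which all maps fix a single vertex $v$. Then $v\notin A$. Writing $\eta$ also for the kay-graph of the common extension, put $E_v(S)=\eta(S\cup\{v\})$. This hypergraph on $A$ is preserved by all maps of the system, and $\delta E_v=\eta$ on $A$. We give systems for which no such hypergraph exists.

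For odd $k$, let $A$ be a single hyperedge of $\eta$, permuted cyclically. Then $E_v$ is constant on its $k+1$ subsets of size $k$, so $\delta E_v(A)=0\neq\eta(A)$.

For even $k$, let $A$ be the disjoint union of two $(k+1)$-sets $K_0$ and $K_1$. Let $\eta$ be the kay-graph of the hypergraph $\binom{K_1}k$, so that $\eta(K_0)=0$ and $\eta(K_1)=1$. Let the first map permute each $K_i$ cyclically, and let the second send a $k$-subset of $K_0$ onto a $k$-subset of $K_1$. Then $E_v$ is constant on $\binom{K_0}k\cup\binom{K_1}k$, so $\delta E_v(K_0)=\delta E_v(K_1)$, a contradiction.
\end{proof}

\section{Conclusion}
The construction of Section~\ref{sec:tensor} depends on pulling a structure back along maps which are not injective. This is possible for forms, but not for operations with values in the space itself.

\begin{question}
Does the class of all finite vector spaces $V$ over $\F$ with a bilinear operation $V\times V\to V$ have EPPA?
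\end{question}

The hypergraph and its kay-graph can also be pulled back along arbitrary functions, by declaring sets with two identified vertices to be non-hyperedges. This lets one duplicate a fixed point of an automorphism any number of times. Section~\ref{sec:few} shows that such duplication is impossible for every bad $X$. We do not know how far this explanation reaches.

\begin{question}
Let $\str M$ be a reduct of the generic structure in a finite relational language. Suppose that every automorphism of a finite substructure of $\str M$ which has a fixed point extends to automorphisms of finite substructures with arbitrarily many fixed points. Must $\str M$ have EPPA?
\end{question}

Finally, the witnesses of Section~\ref{sec:tensor} are far larger than those of Section~\ref{sec:alt}. In view of Example~\ref{ex:lower}, we ask:

\begin{question}
If $T$ is polynomial of degree $d\geq2$, does every $n$-dimensional $T$-space have an EPPA-witness of dimension $O(n^{d-1})$?
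\end{question}

\end{document}
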